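\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ow}{\overline{w}}
\newcommand{\uw}{\underline{w}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Stochastic Differential Games and Isaacs Equations:\\
A Short Proof by Piecewise Smooth Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
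\maketitle

\noindent\textbf{Abstract}\quad
We give a short proof of the theorem of Buckdahn and Li on zero-sum stochastic
differential games whose payoff is defined by a backward stochastic differential
equation (BSDE). The theorem states that the lower and upper values are
deterministic, obey the dynamic programming principle, and are the unique viscosity
solutions of their Isaacs equations. We enclose the value between barriers, which
are minima or maxima of finite ordered lists of smooth functions. A player enforces
a barrier by going through its list once, and this is checked by It\^o's formula
and the comparison theorem for BSDEs. The rest of the proof is deterministic:
Perron's argument and viscosity comparison show that there is no gap between the
upper and the lower barriers.

\section{Introduction}

The link between zero-sum stochastic differential games and viscosity solutions of
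Isaacs equations was established by Fleming and Souganidis \cite{FS}. Buckdahn and
Li \cite{BL} extended it to payoffs given by BSDEs and to controls which may depend
on what happened before the game started. In their setting the values are a priori
random variables. Their proof has four stages. Invariance under Cameron--Martin
shifts shows that the values are deterministic. Pasting countably many nearly
optimal controls and strategies gives the dynamic programming principle (DPP).
Small-time estimates for auxiliary BSDEs then give the Isaacs equations. Finally,
uniqueness is adapted from Barles, Buckdahn and Pardoux \cite{BBP}.

Other routes are known for related games. \'Swi\k{e}ch \cite{Sw} regularizes the
viscosity solution and adds an independent noise to the dynamics. Bayraktar and Yao
\cite{BY} work with a weak DPP. The work closest to ours is the stochastic Perron
method of Bayraktar and S\^irbu \cite{BS}. S\^irbu \cite{S1,S2} applied it to games
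with feedback strategies and a bounded terminal payoff, and Bayraktar and Li
\cite{BaL} to target games with nonanticipative strategies.

We consider the game of \cite{BL}. For controls $u,v$ with values in compact metric
spaces $U,V$, the state $X=X^{t,x;u,v}$ and the pair $(Y,Z)$ solve, on $[t,T]$,
\begin{align}
dX_s&=b(s,X_s,u_s,v_s)\,ds+\sigma(s,X_s,u_s,v_s)\,dB_s, & X_t&=x\in\R^n,\label{sde}\\
-dY_s&=f(s,X_s,Y_s,Z_s,u_s,v_s)\,ds-Z_s\,dB_s, & Y_T&=\Phi(X_T).\label{bsde}
\end{align}
Player I chooses $u$ and receives $J(t,x;u,v):=Y_t$ from Player II. With
$\cA_{t,T}$ and $\cB_{t,T}$ denoting their nonanticipative strategies, the lower
and upper values are
\begin{equation}\label{values}
\begin{aligned}
W^-(t,x)&=\essinf_{\beta\in\cB_{t,T}}\ \esssup_{u\in\cU_{t,T}}J(t,x;u,\beta(u)),\\
W^+(t,x)&=\esssup_{\alpha\in\cA_{t,T}}\ \essinf_{v\in\cV_{t,T}}J(t,x;\alpha(v),v).
\end{aligned}
\end{equation}
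The corresponding Isaacs equations are
\begin{equation}\label{isaacs}
\partial_tw+H^\pm(t,x,w,Dw,D^2w)=0\quad\text{on }[0,T)\times\R^n,\qquad w(T,\cdot)=\Phi,
\end{equation}
where $H^-=\sup_{u\in U}\inf_{v\in V}H$, $H^+=\inf_{v\in V}\sup_{u\in U}H$ and, with
$b,\sigma$ evaluated at $(t,x,u,v)$,
\[
H(t,x,y,p,A,u,v)=\tfrac12\tr(\sigma\sigma^TA)+p\cdot b+f(t,x,y,p\sigma,u,v).
\]

Our purpose is to reprove the main results of \cite{BL} (Proposition 4.1 and
Theorems 4.1, 5.1 and 6.1 of the arXiv version), which we collect in
Theorem~\ref{main}. We define upper and lower barriers by pointwise inequalities
on finitely many smooth functions. If $\ow$ is the infimum of the upper barriers
and $\uw$ the supremum of the lower ones, we show that
\[
\uw\le W^-\le\ow\le\uw .
\]
The first two inequalities are a verification argument
(Proposition~\ref{verif}). The last one holds because $\ow$ is a subsolution and
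$\uw$ a supersolution (Theorems~\ref{perron} and~\ref{comp}). This chain shows at
once that $W^-$ is deterministic, continuous and a viscosity solution. The DPP
then follows from uniqueness. No Girsanov transformation, selection of nearly
optimal strategies, small-time estimate or a priori regularity of the value is
needed.

The plan of trapping the value between two Perron envelopes, with the DPP as a
by-product, comes from \cite{BS,S1}, and the local modification in
Theorem~\ref{perron} is Ishii's \cite{I}. In the stochastic Perron method a
semisolution is defined by a probabilistic property, required from every later
starting time and after every earlier play. Each operation on semisolutions
therefore needs its own construction of strategies. For our barriers these
operations only lengthen a list, and the game enters the proof once. Ordered
patches, and the approximation of a value function by a minimum of smooth
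functions, were used in deterministic control by Ancona and Bressan
\cite{AB1,AB2}. Piecewise smooth semisolutions also appear in a Perron argument of
Ekren, Touzi and Zhang \cite{ETZ} for path-dependent equations. The weight in our
uniqueness proof is a variant of the one in \cite{BBP}.

Section 2 states the two classical results on which we rely. Section 3 contains
the main theorem, the barriers and the verification. Section 4 treats the two
envelopes. Section 5 proves uniqueness and completes the proof.

\section{Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion and $(\cF_s)_{s\le T}$ its augmented
filtration. Put $Q=[0,T]\times\R^n$, $\jx=(1+|x|^2)^{1/2}$ and
$\ell(x)=1+\log\jx$. Points of $Q$ are written $\zeta=(t,x)$, and $D$ is the
derivative in $x$. The deterministic coefficients $b,\sigma,f,\Phi$ take values in
$\R^n,\R^{n\times d},\R,\R$, and we assume:
\begin{itemize}
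\item[(H1)] $b,\sigma,f$ are continuous in $(t,u,v)$. Uniformly in $(t,u,v)$, the
functions $b,\sigma$ are Lipschitz in $x$ and $f$ is Lipschitz in $(x,y,z)$.
\item[(H2)] $\Phi$ is continuous and has at most quadratic growth.
\end{itemize}
These are the hypotheses of \cite{BL}, except that $\Phi$ is Lipschitz there. Under
(H1), equation \eqref{sde} has a unique solution, and $\sup_s|X_s|$ has moments of
all orders. For \eqref{bsde} we use the following result of Pardoux and Peng
\cite{PP} and El Karoui, Peng and Quenez \cite{EPQ}.

\begin{lemma}\label{lbsde}
Let $\xi\in L^2(\cF_T)$. Let $g(s,y,z)$ be progressively measurable and uniformly
Lipschitz in $(y,z)$, with $E\int_t^T|g(s,0,0)|^2ds<\infty$. Then the equation
$-dY=g(s,Y,Z)\,ds-Z\,dB$, $Y_T=\xi$, has a unique adapted solution with
$E[\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds]<\infty$. If $(\xi',g')$ are other such data
with $\xi\le\xi'$ and $g\le g'$, then $Y_t\le Y'_t$ a.s.
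\end{lemma}

The functions $H$ and $H^\pm$ are continuous. By (H1) there is a constant $K$ such
that, omitting the arguments $t,x,u,v$,
\begin{equation}\label{HLip}
\begin{gathered}
|H(0,0,0)|\le K\jx,\\
|H(y,p,A)-H(y',p',A')|\le K\big(|y-y'|+\jx|p-p'|+\jx^2|A-A'|\big).
\end{gathered}
\end{equation}
For a $C^2$ function $\varphi$ we write
\begin{gather*}
L^{u,v}\varphi=\partial_t\varphi+H(t,x,\varphi,D\varphi,D^2\varphi,u,v),\qquad
L\varphi=\sup_{u\in U}\inf_{v\in V}L^{u,v}\varphi,\\
N\varphi=|\varphi|+\jx|D\varphi|+\jx^2|D^2\varphi| .
\end{gather*}
We say that $\varphi$ \emph{touches $w$ from above} at $\zeta$ if $w-\varphi$ has
at $\zeta$ a local maximum, relative to the domain of $w$, equal to $0$. Touching
from below is defined with a local minimum.

\begin{definition}
A \emph{test function} is a $C^3$ function on $Q$ with bounded derivatives of
orders $1$ to $3$. An upper semicontinuous $w:Q\to\R$ is a \emph{viscosity
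subsolution} of the lower equation in \eqref{isaacs} if $w(T,\cdot)\le\Phi$ and
$L\varphi(\zeta)\ge0$ whenever a test function $\varphi$ touches $w$ from above at
$\zeta\in[0,T)\times\R^n$. A \emph{supersolution} is lower semicontinuous and
satisfies the opposite inequalities, with $\varphi$ touching from below. A
\emph{solution} is both. For the upper equation, replace $H^-$ by $H^+$.
\end{definition}

After multiplication by a cutoff, any function that is smooth near $\zeta$ can
serve as a test function. The uniqueness class of \cite{BBP,BL} can be written as
\[
\Theta=\{w\in C(Q):\ |w(t,x)|\le e^{\gamma\ell(x)^2}\text{ on $Q$ for some }\gamma>0\}.
\]
It contains the continuous functions of polynomial growth.

Our second tool is the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL}. We take its
parameter equal to $1/k$ and keep only the spatial blocks of the matrices.

\begin{lemma}\label{CI}
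Let $O\subset\R^{1+n}$ be locally compact, let $w_1,-w_2:O\to\R$ be upper
semicontinuous, and let $k,k'>0$. Suppose that
\[
w_1(t,x)-w_2(t',x')-\tfrac k2|x-x'|^2-\tfrac{k'}2|t-t'|^2
\]
attains its maximum over $O\times O$ at $\zeta=(t,x)$, $\zeta'=(t',x')$. Put
$q=k'(t-t')$ and $p=k(x-x')$. Then there are symmetric matrices $A,A'$ with
\begin{equation}\label{matrix}
A\xi\cdot\xi-A'\xi'\cdot\xi'\le3k|\xi-\xi'|^2\qquad(\xi,\xi'\in\R^n)
\end{equation}
and the following property. There are polynomials $\varphi_j$ touching $w_1$ from
above at points $\zeta_j\to\zeta$ such that
$(\varphi_j,\partial_t\varphi_j,D\varphi_j,D^2\varphi_j)(\zeta_j)\to(w_1(\zeta),q,p,A)$.
Likewise, $(w_2(\zeta'),q,p,A')$ is such a limit for polynomials touching $w_2$
from below at points tending to $\zeta'$.
\end{lemma}

\section{Stochastic Differential Games and Associated Barriers}

Let $\cU_{t,s}$ and $\cV_{t,s}$ be the sets of $(\cF_r)$-progressively measurable
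processes on $[t,s]$ with values in $U$ and $V$. For a stopping time $S$ with values
in $[t,s]$, two controls \emph{agree up to $S$} if they are equal
$dr\otimes dP$-a.e.\ on $\{(r,\omega):t\le r\le S(\omega)\}$. The set $\cB_{t,s}$
consists of the maps $\beta:\cU_{t,s}\to\cV_{t,s}$ such that, for every such $S$,
$\beta(u)$ and $\beta(u')$ agree up to $S$ whenever $u$ and $u'$ do. The set
$\cA_{t,s}$ is defined symmetrically. For $\eta\in L^2(\cF_s)$, Peng's backward
semigroup $G^{t,x;u,v}_{t,s}[\eta]$ is the value at time $t$ of the solution of
\eqref{bsde} on $[t,s]$ with terminal condition $Y_s=\eta$.

\begin{theorem}[Buckdahn--Li]\label{main}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{itemize}
\item[\rm(i)] The random variables $W^\pm(t,x)$ are a.s.\ constant. They define
continuous functions on $Q$ of at most quadratic growth.
\item[\rm(ii)] $W^\pm$ is a viscosity solution of \eqref{isaacs} with Hamiltonian
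$H^\pm$.
\item[\rm(iii)] For either equation, every subsolution in $\Theta$ lies below every
supersolution in $\Theta$. In particular, $W^\pm$ is the only solution in $\Theta$.
\item[\rm(iv)] For $0\le t<s\le T$ and $x\in\R^n$,
\begin{equation}\label{dpp}
W^-(t,x)=\essinf_{\beta\in\cB_{t,s}}\ \esssup_{u\in\cU_{t,s}}
G^{t,x;u,\beta(u)}_{t,s}\big[W^-(s,X^{t,x;u,\beta(u)}_s)\big]\quad\text{a.s.},
\end{equation}
and the symmetric identity holds for $W^+$.
\end{itemize}
\end{theorem}

It suffices to treat $W^-$. Indeed, exchange the players and replace $\Phi$ and $f$
by $-\Phi$ and $-f(t,x,-y,-z,u,v)$. The new game has payoff $-J$, lower value
$-W^+$, and lower Hamiltonian $-H^+(t,x,-y,-p,-A)$. From now on, sub- and
supersolutions refer to the lower equation.

\begin{definition}\label{barrier}
Let $\varphi_1,\dots,\varphi_m\in C^2(Q)$ have polynomial growth, together with
their first and second derivatives.

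(a) Put $w_k=\min(\varphi_k,\dots,\varphi_m)$, $w_{m+1}=+\infty$ and
$O_k=\{\varphi_k<w_{k+1}\}$. The function $w=w_1$, with this list, is an
\emph{upper barrier} if for each $k$ there is a Borel map $\psi_k:U\to V$ such that
\[
\varphi_k(T,\cdot)\ge\Phi,\qquad
L^{u,\psi_k(u)}\varphi_k\le0\ \text{ on $O_k$ for all }u\in U.
\]

(b) Put $w_k=\max(\varphi_k,\dots,\varphi_m)$, $w_{m+1}=-\infty$ and
$O_k=\{\varphi_k>w_{k+1}\}$. The function $w=w_1$, with this list, is a
\emph{lower barrier} if for each $k$ there is a point $a_k\in U$ such that
\[
\varphi_k(T,\cdot)\le\Phi,\qquad
L^{a_k,v}\varphi_k\ge0\ \text{ on $O_k$ for all }v\in V.
\]
\end{definition}

In both cases $O_k$ is open in $Q$, $O_m=Q$, and
\begin{equation}\label{onoff}
w_k=\varphi_k\ \text{ on }O_k,\qquad w_k=w_{k+1}\ \text{ outside }O_k .
\end{equation}

\begin{lemma}\label{basic}
\textup{(i)} The minimum of two upper barriers is an upper barrier, and the maximum
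of two lower barriers is a lower barrier.

\textup{(ii)} For $x_0\in\R^n$ and $\varepsilon>0$ there are an upper barrier $g^+$
and a lower barrier $g^-$, both of at most quadratic growth, with
$g^\pm(T,x_0)=\Phi(x_0)\pm\varepsilon$.
\end{lemma}

\begin{proof}
(i) Write one list after the other. This can only shrink the sets $O_k$.

(ii) By (H2) there is $M$ with $|\Phi(x)-\Phi(x_0)|\le\varepsilon+M|x-x_0|^2$ for
all $x$. For $\lambda>0$ let
\[
g^\pm(t,x)=\Phi(x_0)\pm\big[\varepsilon+M|x-x_0|^2+(e^{\lambda(T-t)}-1)\jx^2\big].
\]
Then $g^-(T,\cdot)\le\Phi\le g^+(T,\cdot)$, and
$Ng^\pm\le c\,e^{\lambda(T-t)}\jx^2$ with $c$ independent of $\lambda$. By
\eqref{HLip}, for all $u,v$,
\[
\pm L^{u,v}g^\pm\le\big(K(1+c)-\lambda\big)e^{\lambda(T-t)}\jx^2 .
\]
For $\lambda=K(1+c)$ we obtain barriers with $m=1$.
\end{proof}

The next proposition is the whole probabilistic part of the proof.

\begin{proposition}\label{verif}
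Let $(t,x)\in Q$.
\begin{itemize}
\item[\rm(a)] If $w$ is an upper barrier, there is $\beta\in\cB_{t,T}$ such that
$J(t,x;u,\beta(u))\le w(t,x)$ a.s.\ for every $u\in\cU_{t,T}$.
\item[\rm(b)] If $w$ is a lower barrier, then for every $\beta\in\cB_{t,T}$ there is
$u\in\cU_{t,T}$ such that $J(t,x;u,\beta(u))\ge w(t,x)$ a.s.
\end{itemize}
\end{proposition}

\begin{proof}
The case $t=T$ is trivial, so let $t<T$. For a pair of controls $(u,v)$ with state
$X$, define stopping times $\tau_k=\tau_k(u,v)$ by
\[
\tau_0=t,\qquad \tau_k=\inf\{s\in[\tau_{k-1},T]:(s,X_s)\notin O_k\}\wedge T .
\]
Note that $\tau_m=T$. We call the possibly empty interval $[\tau_{k-1},\tau_k)$
\emph{phase $k$}. The pair $(u,v)$ \emph{follows} $w$ if, during each phase $k$, we
have $v_s=\psi_k(u_s)$ in case (a), or $u_s=a_k$ in case (b).

\medskip\noindent
\emph{Step 1: if $(u,v)$ follows $w$, then $J(t,x;u,v)\le w(t,x)$ in case
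\textup{(a)} and $J(t,x;u,v)\ge w(t,x)$ in case \textup{(b)}.}

During phase $k$ set
\[
\bar Y_s=\varphi_k(s,X_s),\qquad
\bar Z_s=D\varphi_k(s,X_s)\,\sigma(s,X_s,u_s,v_s),\qquad
\rho_s=-L^{u_s,v_s}\varphi_k(s,X_s).
\]
In this phase $(s,X_s)\in O_k$, so $\bar Y_s=w_k(s,X_s)$ by \eqref{onoff}. If
$\tau_k<T$, then $(\tau_k,X_{\tau_k})\notin O_k$, so $w_k=w_{k+1}$ at that point.
This applies to empty phases too. Hence $\bar Y$ is continuous on $[t,T)$ and
$\bar Y_t=w(t,x)$. Extend it continuously to $T$. It\^o's formula, applied in each
phase, gives
\[
-d\bar Y_s=\big[f(s,X_s,\bar Y_s,\bar Z_s,u_s,v_s)+\rho_s\big]ds-\bar Z_s\,dB_s .
\]
The processes $\bar Y,\bar Z,\rho$ are bounded by a polynomial in $\sup_s|X_s|$, so
Lemma~\ref{lbsde} applies. In case (a), Definition~\ref{barrier} gives $\rho\ge0$
and $\bar Y_T\ge\Phi(X_T)$, and therefore $Y_t\le\bar Y_t=w(t,x)$. In case (b) these
three inequalities are reversed.

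\medskip\noindent
\emph{Step 2: the players can follow $w$.}

If two pairs of controls agree up to a stopping time $S$, their states coincide on
$[t,S]$ by pathwise uniqueness. Since the $\tau_k$ are successive exit times from
open sets, the times $\tau_k,\tau_k'$ of the two pairs satisfy, a.s.,
\begin{equation}\label{causal}
\tau_k\wedge S=\tau'_k\wedge S,\qquad\text{and}\qquad
\tau_j=\tau'_j\ \text{ for all $j\le k$ on }\{\tau_k\le S\}.
\end{equation}

(a) Given $u$, let $v^1=\psi_1(u)$. For $k=1,\dots,m-1$ let
\[
S_k=\tau_k(u,v^k),\qquad
v^{k+1}=v^k\ \text{ on }[t,S_k),\qquad
v^{k+1}=\psi_{k+1}(u)\ \text{ on }[S_k,T].
\]
By \eqref{causal} with $S=S_k$, passing from $v^k$ to $v^{k+1}$ does not change
$\tau_1,\dots,\tau_k$. Thus $\tau_k(u,v^m)=S_k$ for all $k<m$, and $(u,v^m)$
follows $w$. Moreover, each map $u\mapsto v^k$ is nonanticipative. This is clear
for $k=1$. If it holds for $k$, and $u$ is changed only after a stopping time $S$,
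then $S_k\wedge S$ is unchanged by \eqref{causal}. Hence $v^{k+1}$ is unchanged up
to $S$. We may therefore take $\beta(u)=v^m$.

(b) Given $\beta$, let $u^1\equiv a_1$. For $k=1,\dots,m-1$ let
\[
S_k=\tau_k(u^k,\beta(u^k)),\qquad
u^{k+1}=u^k\ \text{ on }[t,S_k),\qquad
u^{k+1}=a_{k+1}\ \text{ on }[S_k,T].
\]
As $\beta$ is nonanticipative, the pairs $(u^{k+1},\beta(u^{k+1}))$ and
$(u^k,\beta(u^k))$ agree up to $S_k$. By \eqref{causal} they have the same
$\tau_1,\dots,\tau_k$. So $(u^m,\beta(u^m))$ follows $w$, and we take $u=u^m$.
\end{proof}

Define the deterministic functions
\[
\ow=\inf\{w:\ w\text{ is an upper barrier}\},\qquad
\uw=\sup\{w:\ w\text{ is a lower barrier}\}.
\]
At a fixed point each envelope is a limit along a sequence of barriers. So
Proposition~\ref{verif} gives
\begin{equation}\label{sandwich}
\uw(t,x)\le W^-(t,x)\le\ow(t,x)\quad\text{a.s., for every }(t,x)\in Q.
\end{equation}
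In particular $g^-\le\uw\le\ow\le g^+$ for all the barriers of
Lemma~\ref{basic}(ii). Both envelopes thus have at most quadratic growth and equal
$\Phi$ at time $T$.

\section{Viscosity Semisolutions of the Isaacs Equation: Existence}

\begin{theorem}\label{perron}
The function $\ow$ is a viscosity subsolution, and $\uw$ is a viscosity
supersolution.
\end{theorem}

\begin{proof}
As an infimum of continuous functions, $\ow$ is upper semicontinuous. Suppose that
a test function $\varphi$ touches $\ow$ from above at $\zeta_0\in[0,T)\times\R^n$
and that $L\varphi(\zeta_0)<-\theta<0$. We shall construct an upper barrier which
is smaller than $\ow$ at $\zeta_0$, and this is impossible.

Fix an upper barrier $g^+$ of quadratic growth. Adding $M|\zeta-\zeta_0|^4$ to
$\varphi$ does not change $\varphi(\zeta_0)$ or $L\varphi(\zeta_0)$. Since
$\ow\le g^+$, taking $M$ large allows us to assume that
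\begin{equation}\label{strict}
\varphi>\ow\ \text{ on }Q\setminus\{\zeta_0\},\qquad
\varphi-g^+\to+\infty\ \text{ as }|\zeta|\to\infty .
\end{equation}
The new $\varphi$ and its first two derivatives have polynomial growth.

The open sets $\{u:L^{u,v}\varphi(\zeta_0)<-\theta\}$, $v\in V$, cover $U$. A finite
subcover yields a Borel map $\psi:U\to V$ with
$L^{u,\psi(u)}\varphi(\zeta_0)<-\theta$ for all $u$. By continuity and the
compactness of $U\times V$, there are $\eta_0>0$ and a relatively open
neighbourhood $O\subset[0,T)\times\R^n$ of $\zeta_0$ such that
\begin{equation}\label{local}
L^{u,\psi(u)}(\varphi-\eta)\le0\ \text{ on $O$, for all $u\in U$ and }0<\eta\le\eta_0 .
\end{equation}

Consider the sets $\{w\ge\varphi-\eta\}\setminus O$, where $w\le g^+$ is an upper
barrier and $0<\eta\le\eta_0$. By \eqref{strict} they are compact and have empty
intersection. By Lemma~\ref{basic}(i), any finite intersection of them contains
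another one. Hence one of them is empty. For the corresponding $w$ and $\eta$,
\[
\{\varphi-\eta<w\}\subset O,\qquad \varphi(T,\cdot)-\eta>w(T,\cdot)\ge\Phi .
\]
Put $\varphi-\eta$ at the front of the list of $w$. By \eqref{local}, the result
$\min(\varphi-\eta,w)$ is an upper barrier. Its value at $\zeta_0$ is at most
$\ow(\zeta_0)-\eta$, which is the desired contradiction.

If $\varphi$ touches $\uw$ from below at $\zeta_0$ and $L\varphi(\zeta_0)>0$, there
is $a\in U$ with $\min_vL^{a,v}\varphi(\zeta_0)>0$. After subtracting
$M|\zeta-\zeta_0|^4$ from $\varphi$, we get $L^{a,v}(\varphi+\eta)\ge0$ near
$\zeta_0$ for all $v$ and all small $\eta$. The same compactness argument, with
$g^-$ and the inequalities reversed, produces a lower barrier
$\max(\varphi+\eta,w)$ which exceeds $\uw$ at $\zeta_0$. This is again impossible.
\end{proof}

\section{Viscosity Solution of the Isaacs Equation: Uniqueness and Dynamic Programming}

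\begin{theorem}\label{comp}
Let $w_1$ be a subsolution and $w_2$ a supersolution, with
$|w_1|,|w_2|\le e^{\gamma\ell^2}$ for some $\gamma\ge1$. Then $w_1\le w_2$ on $Q$.
\end{theorem}

\begin{proof}
\emph{Step 1: a weight.} The functions $\jx|D\ell|$ and $\jx^2|D^2\ell|$ are bounded
and $\ell\ge1$. So there is $c_n$ with
$N(e^{a\ell^2})\le c_na^2\ell^2e^{a\ell^2}$ for all $a\ge1$. Put
\[
\lambda=Kc_n+1,\qquad \delta=\frac1{2\gamma\lambda},\qquad
a(t)=\frac1{\lambda(t-T+\delta)},\qquad \chi(t,x)=e^{a(t)\ell(x)^2}
\]
on $Q'=\{(t,x)\in Q:t>T-\delta\}$. There $a\ge2\gamma$ and $a'=-\lambda a^2$, whence
\begin{equation}\label{chi}
\partial_t\chi+KN\chi\le-1,\qquad |w_1|,|w_2|\le\sqrt\chi .
\end{equation}
The sublevel sets of $\chi$ are compact subsets of $Q'$.

We shall prove that $w_1\le w_2$ on $Q'$, using at time $T$ only the inequality
$w_1\le w_2$. Since $\delta$ does not depend on the terminal time, the theorem
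follows by repeating the argument with terminal times $T-\delta/2$, $T-\delta$, and
so on.

Suppose that $\mu:=\sup_{Q'}(w_1-w_2)/(2\chi)>0$. By \eqref{chi} this supremum is
finite and attained. Put $\tilde w_1=w_1-\mu\chi$ and $\tilde w_2=w_2+\mu\chi$. Then
$\tilde w_1-\tilde w_2$ has maximum $0$ on $Q'$ and is negative at time $T$. Let
$O=Q'\cap\{t<T\}$. If a polynomial $\varphi$ touches $\tilde w_1$ from above at a
point of $O$, then $\varphi+\mu\chi$ touches $w_1$ there. By \eqref{HLip} and
\eqref{chi}, $0\le L(\varphi+\mu\chi)\le L\varphi-\mu$ at that point. The same
reasoning applies to $\tilde w_2$. Thus, at touching points in $O$,
\begin{equation}\label{gap}
\begin{aligned}
L\varphi&\ge\mu&&\text{if $\varphi$ touches $\tilde w_1$ from above},\\
L\varphi&\le-\mu&&\text{if $\varphi$ touches $\tilde w_2$ from below}.
\end{aligned}
\end{equation}

\medskip\noindent
\emph{Step 2: doubling the variables.} Both $\tilde w_1$ and $-\tilde w_2$ are at
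most $\sqrt\chi-\mu\chi\le c:=1/(4\mu)$. So, for $k'\ge k\ge1$, the function
\[
\tilde w_1(t,x)-\tilde w_2(t',x')-\pi,\qquad
\pi=\tfrac k2|x-x'|^2+\tfrac{k'}2|t-t'|^2,
\]
attains a nonnegative maximum over $Q'\times Q'$ at some $\zeta=(t,x)$,
$\zeta'=(t',x')$. These points lie in the compact set
$\{\sqrt\chi-\mu\chi\ge-c\}$. Moreover
$|\tilde w_1(\zeta)|,|\tilde w_2(\zeta')|\le c$ and $\pi\le2c$. In particular,
$p=k(x-x')$ satisfies $|p|\le2\sqrt{ck}$, and $|t-t'|^2\le4c/k'$.

For fixed $k$, the arguments of $b,\sigma,f$ used below therefore range over a
compact set independent of $k'$. Choose $k'=k'(k)$ so large that, on this set,
replacing $t$ by $t'$ changes each of $b,\sigma,f$ by at most $1/k$.

Let $k\to\infty$ along a sequence on which $\zeta$ and $\zeta'$ converge. They have
the same limit $\hat\zeta\in Q'$. We have
$0\le\pi\le\tilde w_1(\zeta)-\tilde w_2(\zeta')$, and the upper limit of the
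right-hand side is at most $(\tilde w_1-\tilde w_2)(\hat\zeta)\le0$. Hence
\begin{equation}\label{limits}
k|x-x'|^2\to0,\qquad \tilde w_1(\zeta)-\tilde w_2(\zeta')\to0,
\end{equation}
and $(\tilde w_1-\tilde w_2)(\hat\zeta)=0$. It follows that $\hat\zeta\in O$, so
$\zeta,\zeta'\in O$ for large $k$.

Lemma~\ref{CI}, \eqref{gap} and the continuity of $H^-$ now give
\[
q+H^-(\zeta,\tilde w_1(\zeta),p,A)\ge\mu,\qquad
q+H^-(\zeta',\tilde w_2(\zeta'),p,A')\le-\mu .
\]
Below, $C$ denotes constants independent of $k$. Let
\[
\Delta=\sup_{u,v}\big(|b(\zeta,u,v)-b(\zeta',u,v)|+|\sigma(\zeta,u,v)-\sigma(\zeta',u,v)|\big)
\le C|x-x'|+\frac2k .
\]
Subtract the two inequalities, apply \eqref{matrix} to the columns of
$\sigma(\zeta,u,v)$ and $\sigma(\zeta',u,v)$, and use (H1) for $f$. This yields
\[
2\mu\le\tfrac32k\Delta^2
+C\big(|p|\Delta+|x-x'|+|\tilde w_1(\zeta)-\tilde w_2(\zeta')|\big)+\frac1k .
\]
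By \eqref{limits} the right-hand side tends to $0$, which contradicts $\mu>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems~\ref{perron} and~\ref{comp} give $\ow\le\uw$. Together with
\eqref{sandwich}, this shows that
\[
W^-(t,x)=\ow(t,x)=\uw(t,x)\quad\text{a.s.}
\]
The function $\ow=\uw$ has at most quadratic growth. It is an upper semicontinuous
subsolution and a lower semicontinuous supersolution. This proves (i) and (ii), and
(iii) follows from Theorem~\ref{comp}.

For (iv), consider the game with horizon $s$ and terminal function $W^-(s,\cdot)$,
which satisfies (H2) by (i). Its lower value is the right-hand side of \eqref{dpp}.
By (i)--(iii) applied to this game, that value is the only solution in $\Theta$ of
the lower equation on $[0,s]\times\R^n$ with terminal data $W^-(s,\cdot)$. The
restriction of $W^-$ to $[0,s]\times\R^n$ is such a solution, so \eqref{dpp} holds.
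\end{proof}

\begin{remark}
For Lipschitz $\Phi$, the moduli of continuity given in \cite{BL} can be recovered
afterwards. The standard $L^2$ stability estimates for SDEs and BSDEs \cite{EPQ}
give $|J(t,x;u,v)|\le C\jx$ and $|J(t,x;u,v)-J(t,x';u,v)|\le C|x-x'|$, uniformly in
the controls. Both bounds pass to $W=W^\pm$. Next, for $t<s$, the constant pair
$(W(s,x),0)$ solves a BSDE with zero driver on $[t,s]$. The same stability estimate
bounds $|G^{t,x;u,v}_{t,s}[W(s,X_s)]-W(s,x)|^2$ by
\[
C\,E\Big[|X_s-x|^2+\int_t^s|f(r,X_r,W(s,x),0,u_r,v_r)|^2dr\,\Big|\,\cF_t\Big]
\le C\jx^2(s-t).
\]
The DPP then gives $|W(t,x)-W(s,x)|\le C\jx\,(s-t)^{1/2}$.
\end{remark}

\begin{remark}
If $H^-=H^+$, Theorem~\ref{main}(iii) gives $W^-=W^+$, so the game has a value.
Under the hypotheses of \cite{FS}, the value functions defined there are bounded
viscosity solutions of \eqref{isaacs}. By uniqueness they coincide with $W^\pm$.
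\end{remark}

\end{document}
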